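\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Loops of Fold Maps and Exotic Spheres]{Loops of Fold Maps into the Plane\\ and Coboundaries of Exotic Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aggregate invariant of Banagl's positive topological field theory records the least number of singular loops of a fold map into the plane on an oriented cobordism from the standard sphere to a given homotopy sphere. We prove that this number is unbounded. For a constant $c>0$, it exceeds $c\log n$ on some exotic sphere of every large dimension $n\equiv 38 \bmod 48$, and it exceeds $cn^{1/3}$ in infinitely many dimensions. The reason is topological: every oriented manifold bounded by one of these spheres has nonzero homology in at least that many degrees. No assumption is made on connectivity, torsion, or the size of the Betti numbers. As applications, the aggregate invariant distinguishes exotic spheres of equal dimension, and these spheres lie in the inertia group of no manifold with few nonzero homology groups.
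\end{abstract}

\maketitle

\section{Introduction}

By Smale's $h$-cobordism theorem, every homotopy sphere $\Sigma$ of dimension $n\geq 6$ carries a Morse function with two critical points. Counting critical points therefore reveals nothing about its smooth structure, but counting singular curves of maps into the plane does. A smooth map $F\colon V^{n+1}\to\R^2$ is a \emph{fold map} if near each singular point it has the form
\[
(y,x_1,\dots,x_n)\mapsto (y,\,-x_1^2-\dots-x_i^2+x_{i+1}^2+\dots+x_n^2).
\]
Its singular locus is a $1$-manifold, on which the \emph{absolute index} $\max\{i,n-i\}$ is locally constant. The closed components are called \emph{loops}.

Consider compact oriented cobordisms $V$ from $S^n$ to $\Sigma$, and fold maps on $V$ that have the form $(y,x)\mapsto(y,f(x))$ on collars $[0,\varepsilon)\times S^n$ and $(1-\varepsilon,1]\times\Sigma$. Here $f$ is the height function on $S^n$, and is any Morse function with two critical points on $\Sigma$. Let $\ag(\Sigma)$ be the least number of loops of such a map. For even $n$, the only case we need, these maps exist by Ikegami's computation of the cobordism group of Morse functions \cite{ike}.

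The interest in this number comes from Banagl's positive topological field theory \cite{ban1,ban2}. Its \emph{aggregate invariant} $\mathfrak A(\Sigma)$ is a power series whose exponents are numbers of loops, and by Wrazidlo's description of the state sum \cite{wra1}, the lowest exponent is $\ag(\Sigma)$. Banagl deduced from a theorem of Saeki \cite{sae1} that $\ag(\Sigma)=0$ only for the standard sphere. Wrazidlo determined the possible numbers of loops for surfaces \cite{wra4}. In high dimensions he related fold indices to connectivity, characterized Kervaire spheres of certain dimensions by index constraints, and evaluated the aggregate invariant on some exotic spheres \cite{wra1,wra2,wra3}. To our knowledge it has remained open whether $\ag$ is bounded. We show that it is not.

Some terminology is needed for the statements. Let $p$ be an odd prime. For a compact manifold $W$ put
\[
\mu_p(W)=\#\{i>0;\ H_i(W;\F_p)\neq0\}.
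\]
A homotopy sphere of even dimension $n\geq6$ has \emph{filtration two at $p$} if it has a framing whose class in the $p$-local stable $n$-stem has Adams--Novikov filtration exactly $2$. For $p\geq5$ and all $t\geq1$, Smith's element $\beta_t$ has this filtration \cite{smi,mrw}. Having odd order, it is represented by a framed homotopy sphere \cite{km}, which we denote by
\[
\Sigma_{p,t},\qquad \dim\Sigma_{p,t}=2t(p^2-1)-2p .
\]

\begin{theorem}\label{main1}
Let $\Sigma$ be a homotopy $n$-sphere of filtration two at $p$, and let $W$ be a compact oriented manifold with $\partial W=\Sigma$.
\begin{enumerate}[(a)]
\item We have $\mu_p(W)>\frac15\log_p n-4$.
\item If $\Sigma=\Sigma_{p,t}$ with $t<p/2$, then $\mu_p(W)>\frac{t}{10}-2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Let $\Sigma$ be a homotopy $n$-sphere of filtration two at $p$.
\begin{enumerate}[(a)]
\item We have $\ag(\Sigma)>\frac1{20}\log_p n-\frac32$.
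\item If $\Sigma=\Sigma_{p,t}$ with $t<p/2$, then $\ag(\Sigma)>\frac{t}{40}-1$.
\end{enumerate}
The same bounds hold for the number of distinct absolute indices of the loops of any fold map in the definition of $\ag(\Sigma)$.
\end{theorem}

In particular, $\ag$ takes infinitely many values. With $p=5$, part (a) applies in every dimension $n\equiv38\bmod 48$. With $t=(p-1)/2$ we have $n<p^3$, so part (b) gives $\ag(\Sigma)>n^{1/3}/80-2$ in infinitely many dimensions. The last assertion of Theorem \ref{main2} also gives obstructions in Saeki's existence problem for fold maps with prescribed indices \cite[Problem 5.13]{sae2}.

The closest predecessors of Theorem \ref{main1} concern highly connected manifolds, whose homology lies in a band around the middle dimension. See the work of Stolz \cite{sto}, Burklund, Hahn and Senger \cite{bhs1,bhs2}, and Senger and Zhang \cite{sz}. In Theorem \ref{main1} the homology may be placed anywhere. Another precedent is Knapp's theorem that the stable homotopy of $SO$ does not surject onto the stable stems at odd primes \cite{kna}.

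Our proof shows that a certain $K$-theory characteristic class of high degree is not highly divisible by $p$, whereas sparse homology forces all such classes to be so. The class comes from the chromatic resolution of Miller, Ravenel and Wilson \cite{mrw}, and is related to the $f$-invariant of Laures \cite{lau}. The use of Adams operations to exploit gaps in cohomology goes back to Adams and Atiyah \cite{aa}.

Section \ref{sec thom} replaces $W$ by a more convenient complex, and Section \ref{sec detect} constructs the characteristic class. Sections \ref{sec ring} and \ref{sec indec} provide the algebra behind divisibility. The two theorems are proved in Sections \ref{sec proof1} and \ref{sec proof2}, and applications follow in Section \ref{sec appl}.

\subsection*{Notation}
We write $n=2m-2$, and $\ord$ for the $p$-adic valuation. Spectra are localized at $p$, and $\Sph$ is the sphere spectrum. Stable bundles $\xi$ over a space $B$ have rank $0$, and $B^\xi$ is the Thom spectrum. We fix a positive integer $k$ generating $(\Z/p^2)^\times$, and let $\psi=\psi^k$ be the Adams operation on complex $K$-theory. \emph{Weight} means half the topological degree.

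\section{Coboundaries and Thom Spectra}\label{sec thom}

The class of $\partial W$ dies in a Thom spectrum over $W/\partial W$. We need to kill the fundamental class of this space rationally while keeping control of torsion.

\begin{proposition}\label{prop complex}
Let $W$ be a connected compact oriented manifold bounded by a homotopy $n$-sphere $\Sigma$. Let $\alpha\in\pi_n\Sph$ be the class of a framing of $\Sigma$, and put $s=\mu_p(W)+2$. Then there are a connected finite complex $B$ of dimension at most $2m$, a stable complex bundle $\xi$ over $B$, and a nonempty set $\Delta\subset\{1,\dots,m\}$ with $|\Delta|\leq s$, such that:
\begin{enumerate}[(i)]
\item $\alpha$ maps to zero in $\pi_n(B^\xi)$, and $H_{2m-1}(B;\Q)=0$.
\item For $d\notin\Delta$, the group $H^{2d}(B;\Z_{(p)})$ is torsion-free and $\ch_d(\xi)=0$.
\item Every product of more than $s$ classes $\ch_d(\xi)$ vanishes.
\end{enumerate}
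\end{proposition}

\begin{proof}
The framing extends the stable normal bundle of $W$ to an oriented bundle $\nu$ over $\widehat W=W\cup\operatorname{cone}(\Sigma)$. By the Pontrjagin--Thom construction, $W$ is a null-homotopy of $\alpha$ in $\widehat W^\nu$. The group $[\widehat W,BSG]$ is finite and $p$ is odd. Hence there is an $a\geq1$ such that $(2a-1)\nu$ is $p$-locally fibre homotopy trivial. Then $\alpha$ also dies in $\widehat W^\xi$ for $\xi=a(\nu\otimes\mathbb C)$.

Attach $2$-cells to $\widehat W$ to obtain a simply connected finite complex $B_0$, and extend $\xi$ over it. Let $J$ consist of $2$, $n+1$, and the degrees counted by $\mu_p(W)$. Then $|J|\leq s$, and $\widetilde H_i(B_0;\Z_{(p)})=0$ for $i\notin J$. Rationally, $B_0$ has a cell structure with positive cell dimensions in $J$, so its rational Lusternik--Schnirelmann category is at most $s$.

Let $\mathcal M$ be the minimal Sullivan model of $B_0$, and $\mathcal M^{>s}$ the ideal of words of length greater than $s$. By the theorem of F\'elix and Halperin \cite[\S29]{fht}, the projection $\mathcal M\to\mathcal M/\mathcal M^{>s}$ has a left inverse in the homotopy category. The Chern character of $\xi$ is modelled by a map $\Q[z_1,z_2,\dots]\to\mathcal M$, which we may take to be zero on $z_d$ for $2d\notin J$. In the homotopy category it therefore factors through
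\[
C=\Q[z_d;\ 2d\in J]/(\text{monomials of length}>s).
\]
Thus $B_0\to BU_\Q$ factors through a simply connected rational space with cohomology $C$. Let $Z$ be the homotopy pullback of this space along $BU\to BU_\Q$. It is simply connected because $2\in J$, it has rational cohomology $C$, and $\xi$ lifts to a map $B_0\to Z$.

For $r=2,3,\dots$ in turn, attach $r$-cells over $Z$ that represent a basis of $H_r(Z,B_0;\Q)$. This is possible by the rational relative Hurewicz theorem. We obtain a finite complex $B_1\supset B_0$ with a rational equivalence $B_1\to Z$. The numbers of cells of $(B_1,B_0)$ equal its rational Betti numbers, so $H_*(B_1,B_0;\Z)$ is free. Hence $H_i(B_1;\Z_{(p)})$ is torsion-free for $i\notin J$.

Let $B$ be the $2m$-skeleton of $B_1$, which contains $\widehat W$, with the bundle induced from $Z$. Let $\Delta$ consist of those $d$ for which $2d$ or $2d-1$ lies in $J$. The assertions follow, since $C$ lies in even degrees and the torsion of $H^{2d}$ is that of $H_{2d-1}$.
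\end{proof}

\section{A Detecting Class}\label{sec detect}

We use the standard facts on Brown--Peterson homology from \cite{rav2}. Normalized by Bott periodicity, the orientation $BP\to K$ sends the Hazewinkel generator $v_1$ to $1$ and the other $v_i$ to $0$. We have
\[
K_0BP=\Z_{(p)}[t_1,t_2,\dots],\qquad K^0BP=\operatorname{Hom}(K_0BP,\Z_{(p)}).
\]
Both $v_i$ and $t_i$ are given weight $p^i-1$. Write $\bar a\in K_0BP$ for the Hurewicz image of $a\in BP_*$. For $e\in K^0BP$, the condition $\ch_d(e)=0$ means that $e(\bar a)=0$ for all $a\in BP_{2d}$.

\begin{proposition}\label{prop detect}
Let $\alpha\in\pi_n\Sph$ have Adams--Novikov filtration exactly $2$. Let $\kappa\geq1$ be an integer, and put
\begin{equation}\label{eq N}
N=\frac{p(m+p-1)}{p+1}-\kappa(p-1).
\end{equation}
There is a class $e=e_0+p^\kappa e_1$ with $e_0,e_1\in K^0BP$ such that:
\begin{enumerate}[(i)]
\item $\ch_m(e)=0$, and $\ch_d(e_0)=0$ for $d<N$.
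\item Suppose that the unit factors as $\Sph\to E\to BP$, where $E$ is finite, $H_{2m-1}(E;\Q)=0$, and $\alpha$ dies in $E$. Then the pullback $e|_E$ does not lie in $(\psi-k^m)(K^0(E)\otimes\Z_p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be the Moore spectrum of $\Q/\Z_{(p)}$, and $Y'$ its $K$-localization. By \cite[Sections 6 and 8]{rav1},
\[
BP_*Y'=v_1^{-1}BP_*/p^\infty,\qquad \pi_{2m-1}Y'\cong\pi_nL_K\Sph=0 .
\]
So $\alpha$ lifts to $\pi_{2m-1}Y$, and further to a class $\tilde\alpha\in\pi_{2m}(Y'/Y)$. Let $\omega\in BP_*/(p^\infty,v_1^\infty)$ be its Hurewicz image. The maps $Y'/Y\to\Sigma Y$ and $Y\to\Sigma\Sph$ are zero in $BP$-homology, so each raises Adams--Novikov filtration. As $\alpha$ does not have filtration $\geq3$, we get $\omega\neq0$.

Multiplying $\alpha$ and $\tilde\alpha$ by a power of $p$, we may assume that $\omega$ has order $p$; the new $\alpha$ still dies wherever the old one did. Then $\omega=b/p$, where $b\not\equiv0\bmod p$ is a combination of monomials of weight $m$ with negative exponent of $v_1$. Let $b_0$ arise from $b$ by setting $v_1=1$. Its monomials have weight at least $m+p-1$.

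We construct $e$ so that (i) holds and $e(\bar b_0)$ is a unit. In $(\Z/p^\kappa)[t_1,t_2,\dots]$, give a monomial of weight $w$ with coefficient $c\neq0$ the \emph{degree} $w-(p-1)\ord(c)$, and give a polynomial the largest degree of its terms. The associated graded ring is $\F_p[\pi,t_1,t_2,\dots]/(\pi^\kappa)$, where $\pi$ is the class of $p$. Put $v_0=p$ and $t_0=1$. The formula for the right unit \cite[Section 4.3]{rav2} gives
\[
\eta_R(v_i)\equiv\sum_{j=0}^i v_j\,t_{i-j}^{p^j}\mod (p,v_1,v_2,\dots)^2 .
\]
So $\bar v_1=1+pt_1$ has leading form $1+\pi t_1$. For $i\geq2$, the leading form of $\bar v_i$ is $t_{i-1}^p+\pi t_i$, of degree $p^i-p\geq\frac p{p+1}(p^i-1)$.

The monomials of $BP_{2m}$ and those of $b_0$ have pairwise distinct exponent sequences in $v_2,v_3,\dots$. Their leading forms are thus linearly independent modulo $\pi$, and hence over $\F_p[\pi]/(\pi^\kappa)$. This has two consequences. First, the Hurewicz image of $BP_{2m}$ is a direct summand of $K_0BP$. Second, $p^{\kappa-1}\bar b_0-\bar a$ has degree greater than $N$ for every $a\in BP_{2m}$.

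Thus, modulo $p^\kappa$, the element $p^{\kappa-1}\bar b_0$ is not in the span of these $\bar a$ and of the $t$-monomials of weight less than $N$. Since $\Z/p^\kappa$ is self-injective, some functional to $\Z/p^\kappa$ vanishes on that span but not on $p^{\kappa-1}\bar b_0$. Lift it to a functional $e$ to $\Z_{(p)}$ that vanishes on all these $\bar a$. Then $e(\bar b_0)$ is a unit. Moreover $e=e_0+p^\kappa e_1$, where $e_0$ vanishes on all $t$-monomials of weight less than $N$. This gives (i).

In the situation of (ii), the map $\pi_{2m-1}(E\wedge Y)\to\pi_nE$ is injective, because $\pi_{2m-1}E\otimes\Q=0$. So the image of $\tilde\alpha$ in $\pi_{2m}(E\wedge Y'/Y)$ lifts to a class $g\in\pi_{2m}(E\wedge Y')$. Pairing with $g$ defines a homomorphism
\[
\lambda\colon K^0(E)\otimes\Z_p\to\pi_{2m}(K\wedge Y')=\pi_{2m}(K\wedge Y)=\Q/\Z_{(p)} ,
\]
and $\lambda\psi=k^m\lambda$ by naturality. The image of $g$ in $BP_{2m}Y'$ is $a+b/p$ for some $a\in BP_{2m}\otimes\Q$. Since $\bar v_1$ acts as the identity on elements of order $p$, we obtain $\lambda(e|_E)=e(\bar b_0)/p\neq0$. This proves (ii).
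\end{proof}

\section{Characteristic Classes of Sparse Complexes}\label{sec ring}

Throughout this section, $B$, $\xi$, $\Delta$ and $s\geq2$ are as in Proposition \ref{prop complex}. From now on $K$-groups are tensored with $\Z_p$. Put
\[
h=1+\lfloor\log_pm\rfloor,\qquad D=(s-1)h,\qquad\kappa=6s^2h .
\]
Note that $\ord(j)\leq h-1$ for $1\leq j\leq m$, and $\ord(k^d-k^{d'})\leq h$ for $0\leq d'<d\leq m$.

The $K$-theory of the $2m$-skeleton of $BU$ is
\[
R=\Z_p[\gamma_1,\dots,\gamma_m]/(\text{monomials of weight}>m),
\]
where $\gamma_j$ has weight $j$ and is the $j$-th elementary symmetric function of the classes $L_i-1$ of formal line bundles $L_i$. Let $R_{\geq w}$ be the span of the monomials of weight at least $w$, and let $I=R_{\geq1}$. We identify $R\otimes\Q$ with the truncated polynomial ring on the classes $\ch_d$. The ring $R$ carries the Adams operations and the natural operation $\delta$ with $\psi^p(y)=y^p+p\,\delta(y)$.

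The power sums $P_j=\sum_i(L_i-1)^j$ are integral combinations of the classes $\psi^a\gamma_1$. They satisfy
\begin{equation}\label{eq newton}
1+\sum_j\gamma_jq^j=\exp\Big(\sum_j(-1)^{j-1}\frac{P_j}jq^j\Big),\qquad \frac{P_j}j\in(j-1)!\sum_{d\geq j}\Z\ch_d .
\end{equation}
In particular, a monomial of weight $w$ in the $\gamma_j$ is an integral combination of terms
\begin{equation}\label{eq terms}
\frac1{r!}\,\frac{P_{j_1}}{j_1}\cdots\frac{P_{j_r}}{j_r},\qquad j_1+\dots+j_r=w .
\end{equation}

Let $z_d$ be a variable of weight $d$, and put
\[
A=\Q_p[z_d;\ d\in\Delta]/(\text{monomials of length}>2s\text{ or weight}>m).
\]
Map $R$ to $A$ by sending $\ch_d$ to $z_d$ for $d\in\Delta$, and to $0$ otherwise. Map $R$ to $K^0(B)$ by evaluating on $\xi$. Define
\[
\Gamma=\operatorname{im}\big(R\to K^0(B)\times A\big).
\]
This ring inherits the operations $\psi^a$ and $\delta$. Let $F^d\subset\Gamma$ consist of the elements of skeletal filtration at least $2d$ in $K^0(B)$ and of weight at least $d$ in $A$. This filtration is multiplicative, and $F^{m+1}=0$. For $d\geq1$, the operations $\psi^a$ and $\delta$ act on $F^d/F^{d+1}$ as they do on a $2d$-sphere, namely by $a^d$ and $p^{d-1}$.

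By Proposition \ref{prop complex}(ii) and (iii), the map $R\to H^*(B;\Q_p)$ factors through $A$. So the kernel $\TT$ of $\Gamma\to A$ is the torsion subgroup of $\Gamma$. We say that a subgroup $M$ \emph{jumps} at $d$ if $M\cap F^d\neq M\cap F^{d+1}$.

\begin{lemma}\label{lem structure}
\begin{enumerate}[(a)]
\item $\TT$ jumps only at elements of $\Delta$, and $I^{2s+1}$ maps to zero in $\Gamma$.
\item For $d\in\Delta$ there is an element $x_d\in F^d$ in the span of the $P_j$ with $\psi^ax_d=a^dx_d$ for all $a$, whose image in $A$ is $c_dz_d$ with $\ord(c_d)\leq D$. The span of the $x_d$ contains all $p^DP_j$.
\item The $\Z_p$-algebra $\Gamma_0$ generated by the $x_d$ injects into $A$ and contains $p^{2s^2h}\Gamma$. In particular, $p^{2s^2h}\TT=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\notin\Delta$. The differentials of the Atiyah--Hirzebruch spectral sequence are torsion, so none hits the torsion-free group $H^{2d}(B;\Z_p)$. Hence a class in $K^0(B)$ of filtration $2d$ with $\ch_d=0$ has filtration $2d+2$. It follows that the torsion of $K^0(B)$, and so $\TT$, jumps only in $\Delta$. The ideal $I^{s+1}$ maps into this torsion, and each further factor from $I$ passes one jump. This proves (a).

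Let $M\subset\Gamma$ be the span of the $\psi^a\gamma_1$, which is also the span of the $P_j$. By the same observation, $M$ jumps only in $\Delta$. Put
\[
x_d=\prod_{d'\in\Delta\setminus\{d\}}(\psi-k^{d'})\,\gamma_1,\qquad c_d=\prod_{d'\in\Delta\setminus\{d\}}(k^d-k^{d'}).
\]
The factors with $d'<d$ show that $x_d\in F^d$. In $(\psi^a-a^d)x_d$ we apply commuting operators, one annihilating each jump of $M$, so the result is zero. Lagrange interpolation gives $p^D\gamma_1=\sum(p^D/c_d)x_d$, and (b) follows.

Monomials in the $x_d$ of length greater than $2s$ or weight greater than $m$ vanish, and the others are independent in $A$. The denominator in \eqref{eq terms} has valuation at most $rh$. So in the torsion-free ring $R/I^{2s+1}$, every multiple of $p^{2sh}$ is a $\Z_p$-combination of products of at most $2s$ power sums. Now (c) follows from (b), as $2s(h+D)=2s^2h$.
\end{proof}

Let $U$ be the universal $K$-theory Thom class. Then $\ch(U)$ is the cohomology Thom class multiplied by
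\[
G=\prod_i\frac{e^{X_i}-1}{X_i}=\exp\Big(\sum_d\pm\frac{\mathrm B_d}d\ch_d\Big),
\]
where $X_i=c_1(L_i)$ and the $\mathrm B_d$ are the Bernoulli numbers. Moreover $\psi U=\rho U$, where $\rho\in R$ satisfies $\psi G=\rho G$.

\begin{lemma}\label{lem coinv}
Let $y\in R$ be such that $yG$ has no component of weight $m$. If $y$ maps into $p^\kappa\Gamma$, then $y(\xi)U\in(\psi-k^m)K^0(B^\xi)$.
\end{lemma}

\begin{proof}
Let $\Omega\subset A$ be the graded $\Z_p$-algebra generated by the $p^{-h-1}z_d$. It contains the image of $\Gamma$ by \eqref{eq newton}. It contains the images of $G^{\pm1}$, because $\ord(\mathrm B_d/d)\geq-h$ by von Staudt's theorem. By Lemma \ref{lem structure}(b), the image of $\Gamma_0$ contains $p^c\Omega$ for $c=2s(sh+1)$.

Write $y=p^\kappa y_1$ in $\Gamma$. In $\Omega$, the element $y_1G$ has components of weight less than $m$ only. So $p^hy_1G=(\psi-k^m)g$ for some $g\in\Omega$. Choose $y_2\in\Gamma_0$ with image $p^cgG^{-1}$. Then
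\[
(\rho\psi-k^m)y_2-p^{c+h}y_1\in\TT .
\]
Since $c+h+2s^2h\leq\kappa$, Lemma \ref{lem structure}(c) gives $y\in(\rho\psi-k^m)\Gamma$. Now project to $K^0(B)$ and multiply by $U$.
\end{proof}

\section{Operations on Indecomposables}\label{sec indec}

Let $\Lambda=\Z_p[[T]]$, with maximal ideal $\nn=(p,T)$. For $a\in\Z_p$ let $\sigma_a$ be the substitution $T\mapsto(1+T)^a-1$, and put $\varphi=\sigma_p$. Writing $T=e^X-1$, expand $f\in\Lambda$ and define $\theta(f)\in R\otimes\Q$ by
\[
f=\sum_{d\geq1}a_d(f)\frac{X^{d-1}}{(d-1)!},\qquad\theta(f)=\sum_{d=1}^ma_d(f)\ch_d .
\]
The $a_d(f)$ lie in $\Z_p$. They are divisible by $j!$ if $f\in T^j\Lambda$, and by $p^j$ if $f\in(p,\varphi T)^j$. We have
\[
\theta\big(T^{j-1}(1+T)\big)=P_j/j,\qquad\psi^a\theta=a\,\theta\sigma_a .
\]
By \eqref{eq newton}, $\theta$ induces an isomorphism $\Lambda/T^m\Lambda\cong I/I^2$. Under it, $T^{j-1}\Lambda$ corresponds to the image of $R_{\geq j}$, and $\varphi$ corresponds to $\delta$.

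We write $u$ for the operator $\psi^{1+p}-1$, and also for the corresponding operator $(1+p)\sigma_{1+p}-1$ on $\Lambda$. The ideal $(p,u)$ is taken in $\Z_p[u]$. Put
\[
V_j=\bigoplus_{c=1}^{p-1}(1+T)^c\varphi(\nn^j)\ \subset\ (p,\varphi T)^j\ \subset\ \nn^j .
\]
In the familiar description of $\Lambda$ by measures on $\Z_p$, the next lemma splits a measure into its parts on $p\Z_p$ and on the units.

\begin{lemma}\label{lem series}
For all $j\geq0$ we have $\nn^{pj}\subset\varphi(\nn^j)+V_j$ and $V_{j+1}=(p,u)V_j$.
\end{lemma}

\begin{proof}
The ring $\Lambda$ is free over $\varphi(\Lambda)$ on the elements $(1+T)^c$, $0\leq c<p$. Since $\varphi T\equiv T^p\bmod p$, we get $\nn^{pj}\subset(p,\varphi T)^j=\varphi(\nn^j)\oplus V_j$.

Put $\sigma=\sigma_{1+p}$. In the ideal $(p,u)$ we may replace $u$ by $\sigma-1$. We compute
\[
(\sigma-1)\big((1+T)^c\varphi(g)\big)=(1+T)^c\varphi(E_cg),\qquad E_cg=(1+T)^c\sigma(g)-g .
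\]
As $\sigma T-T=(1+T)\varphi T\in\nn^2$, the operator $E_c$ maps $\nn^j$ into $\nn^{j+1}$. Modulo $p$, it sends $T^i$ to $cT^{i+1}$ plus higher terms. For $0<c<p$ it therefore maps $\nn^j$ onto $\nn^{j+1}/p\nn^j=T^{j+1}\F_p[[T]]$. This is the second claim.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec proof1}

We may assume that $W$ is connected. Apply Proposition \ref{prop complex}, with $s=\mu_p(W)+2$, and then Proposition \ref{prop detect}, with $\kappa=6s^2h$. Pull $e$ and $e_0$ back along the Quillen map $MU\to BP$. Over the $2m$-skeleton of $BU$ this gives classes $yU$ and $y_0U$. Here $yG$ has no component of weight $m$, and $y\equiv y_0\bmod p^\kappa$. Proposition \ref{prop detect} for $E=B^\xi$ and Lemma \ref{lem coinv} show that
\begin{equation}\label{eq key}
y_0\in R_{\geq N},\quad\text{and the image of $y_0$ does not lie in }p^\kappa\Gamma .
\end{equation}

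\subsection*{Part (a)}
Put $N_i=10ps^2h(3p)^i$ and $\kappa_i=\kappa+s-i$, so that $\kappa_i\leq7s^2h$. By Lemma \ref{lem structure}(a), we can list the distinct ideals $\TT\cap F^d$ with $d\geq N_0$ as $\TT_0\supset\dots\supset\TT_s=0$, repeating zero if necessary. We claim that
\begin{equation}\label{eq induction}
R_{\geq N_i}\text{ maps into }p^{\kappa_i}\Gamma+\TT_i\qquad(0\leq i\leq s).
\end{equation}

For $i=0$, consider the image in $A$ of a term \eqref{eq terms} with $w\geq N_0$. It vanishes unless $r\leq2s$. We have $\ord((j-1)!)\geq j/p-1$ and $\ord(r!)\leq r$. By \eqref{eq newton} and Lemma \ref{lem structure}(b), the image is a combination of monomials in the $x_d$ of weight at least $N_0$, with coefficients of valuation at least
\[
N_0/p-2s(D+2)\geq7s^2h\geq\kappa_0 .
\]
So each element of $R_{\geq N_0}$ differs in $\Gamma$ from an element of $p^{\kappa_0}F^{N_0}$ by an element of $\TT\cap F^{N_0}=\TT_0$.

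Suppose that \eqref{eq induction} holds for some $i<s$, and write $L=N_i$ and $c=\kappa_i$. Let $\mathfrak b\subset R$ be the preimage of the ideal $p^{c-1}\Gamma+\TT_{i+1}$. On $\TT_i/\TT_{i+1}$, the ideal $I$ acts by zero, $u$ acts by a multiple of $p$, and $\delta$ acts by $p^{d-1}$ for some $d\geq N_0>c$. For $a\in\Gamma$ and $\tau\in\TT_i$ we have $\delta(p^ca+\tau)\equiv\delta(\tau)\bmod p^{c-1}\Gamma$. Hence $\mathfrak b$ contains
\begin{equation}\label{eq contains}
I\,R_{\geq L},\qquad\delta(R_{\geq L}),\qquad(p,u)^cR_{\geq L}.
\end{equation}
Lemma \ref{lem series} and the inclusion $\nn^{2L+c}\subset T^{2L}\Lambda+p^c\Lambda$ give
\begin{align*}
T^{p(2L+2c)}\Lambda&\subset\varphi(\nn^{2L+2c})+(p,u)^cV_{2L+c}\\
&\subset\varphi(T^{2L}\Lambda)+(p,u)^cT^{2L}\Lambda+p^c\Lambda .
\end{align*}
All terms except $p^c\Lambda$ lie in $T^{2L}\Lambda$. So that summand can be replaced by $p^cT^{2L}\Lambda$, and then omitted. Since $N_{i+1}=3pL>p(2L+2c)$, we conclude that $R_{\geq N_{i+1}}$ lies in the span of
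\[
\delta(R_{\geq2L+1}),\qquad(p,u)^cR_{\geq2L+1},\qquad I^2\cap R_{\geq2L+1}.
\]
Splitting off the factor of least weight from a monomial shows that the last group lies in $I\,R_{\geq L}$. By \eqref{eq contains} we get $R_{\geq N_{i+1}}\subset\mathfrak b$, which proves \eqref{eq induction}.

The case $i=s$ and \eqref{eq key} imply $N<N_s\leq10s^2hp^{2s+1}$. By \eqref{eq N} we have $N\geq\frac34m-6s^2hp$, and therefore
\[
p^{h-1}\leq m<16s^2hp^{2s+1}.
\]
As $16s^2\leq p^{s+2}$ and $h\leq p^{h/3}$, it follows that $h<\frac92s+6$. Hence
\[
\log_pn<h+1<\tfrac92\mu_p(W)+16,
\]
which implies part (a).

\subsection*{Part (b)}
Now $m=t(p^2-1)-(p-1)<tp^2<p^3$, so $h\leq3$ and $N=(p-1)(tp-\kappa)$. We must show that $t<10s$. Suppose that $t\geq10s$. Then
\begin{equation}\label{eq sizes}
p>20s,\qquad D<p/2,\qquad\kappa\leq18s^2<sp,\qquad N/p^2>t-s-\tfrac12 .
\end{equation}
We contradict \eqref{eq key} in four steps.

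(1) \emph{Reduction to monomials.} As $2s<p$, taking logarithms in \eqref{eq newton} shows that $\theta$ has values in the integral ring $R'=R/I^{2s+1}$, which maps onto $\Gamma$. With $\zeta$ running through the $(p-1)$-st roots of unity in $\Z_p$, put
\[
f_w=\frac1{p-1}\sum_\zeta\zeta^{1-w}\sigma_\zeta(T^{w-1})=T^{w-1}+\text{higher terms}.
\]
Then $a_d(f_w)=0$ unless $d\equiv w\bmod(p-1)$. The element $\theta(f_w)$ lies in the image of $R_{\geq w}$, and equals $\pm\gamma_w$ modulo $I^2+R_{\geq w+1}$. So the monomials in the $\theta(f_w)$ of length at most $2s$ and weight at most $m$ form a basis of $R'$. Those of weight at least $N$ span the image of $R_{\geq N}$.

The exponential of a $p$-typical formal group law is $X$ times a series in $X^{p-1}$. Hence, under the Thom isomorphism, the image of $H^*(BP;\Q)\to H^*(MU;\Q)$ consists of polynomials in the $\ch_d$ with $(p-1)\mid d$. The orientation $BP\to K$ pulls back to a unit multiple of $U$. After division by this unit, $y_0$ is therefore such a polynomial. It thus suffices to show that $p^\kappa\Gamma$ contains every product
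\begin{equation}\label{eq product}
\theta(f_{w_1})\cdots\theta(f_{w_r}),\qquad r\leq2s,\quad(p-1)\mid w_i,\quad N\leq\sum w_i\leq m .
\end{equation}
Put $j_i=\lfloor(w_i-1)/p^2\rfloor<t$. By \eqref{eq sizes}, $\sum j_i\geq t-3s\geq7s$.

(2) \emph{Torsion parts.} Let $\Lambda^\flat$ consist of those $f$ for which $p^D$ divides $a_d(f)$ for all $d\leq m$. For such $f$ define
\[
\tau(f)=\theta(f)-\sum_{d\in\Delta}\frac{a_d(f)}{c_d}\,x_d\ \in\TT .
\]
This map commutes with $u$ and vanishes on $T^m\Lambda$. The element $p^{h-1}\tau(f)$ lies in the span of the $P_j$. So $p^{D+h-1}\tau(f)$ lies in the torsion-free span of the $x_d$, and is zero. Hence the ideal $H\subset\TT$ generated by $\tau(\Lambda^\flat)$ satisfies $p^{3s}H=0$.

List the distinct ideals $H\cap F^d$ as $H=H_0\supset\dots\supset H_s=0$, and put
\[
H^{[l]}=\sum_ip^{\max(l-i,0)}H_i .
\]
Then $H^{[4s-1]}\subset p^{3s}H=0$. The operator $u$, and multiplication by $p$ or by an element of $F^1$, each raise $l$ by one. The operator $1+u$ is bijective on each $H^{[l]}$, and
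\[
u(a)\cdot(1+u)(b)=u(ab)-a\,u(b).
\]
By induction, multiplication by an element of $(p,u)^{j-1}F^1$ raises $l$ by $j$. Consequently,
\begin{equation}\label{eq vanish}
\prod_i\big((p,u)^{l_i-1}H\big)=0\qquad\text{if all }l_i\geq1\text{ and }\sum_i l_i\geq4s .
\end{equation}

(3) \emph{A single factor.} Let $f=f_w$ with $(p-1)\mid w$, and suppose that $f\in T^{p^2j}\Lambda$ with $1\leq j<t$. Then $p^{pj}$ divides all $a_d(f)$, so $f\in\Lambda^\flat$. We claim that
\begin{equation}\label{eq factor}
\theta(f)-\tau(f)\in p^{pj-D}\Gamma,\qquad\tau(f)\in(p,u)^{j-1}H .
\end{equation}
The first statement is clear. For the second, consider the projector $\epsilon=\frac1{p-1}\sum_\zeta\zeta\sigma_\zeta$. It fixes $f$ and commutes with $\varphi$ and $u$. Its image $\Lambda'$ lies in $T^{p-2}\Lambda$. Two applications of Lemma \ref{lem series} give
\[
f\in\epsilon V_{pj}+\varphi(\epsilon V_j)+\varphi^2\Lambda' .
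\]
We check that each summand lies in $(p,u)^{j-1}\Lambda^\flat+T^m\Lambda$.
\begin{itemize}
\item We have $V_{pj}\subset(p,u)^{j-1}V_p$ and $\epsilon V_p\subset\Lambda^\flat$.
\item We have $\varphi(\epsilon V_j)\subset(p,u)^j\varphi\Lambda'$. Since $a_d(\varphi g)=p^{d-1}a_d(g)$, all $a_d$ are divisible by $p^{p-2}$ on $\varphi\Lambda'$. So $\varphi\Lambda'\subset\Lambda^\flat$.
\item We have $\varphi^2\Lambda'\subset(p,T^{p^2})^{p-2}\subset p^{p-1-t}\Lambda+T^m\Lambda$, and $p-1-t\geq j$. All $a_d$ are divisible by $p^{2(p-2)}$ on $\varphi^2\Lambda'$, and $2(p-2)\geq j+D$. So $\varphi^2\Lambda'\subset p^j\Lambda^\flat+T^m\Lambda$.
\end{itemize}
This proves \eqref{eq factor}.

(4) \emph{Conclusion.} In \eqref{eq product}, write each factor with $j_i\geq1$ as $\tau+(\theta-\tau)$ and expand. Consider one term, and add up the $j_i$ of the factors at which it takes $\tau$. If the sum is at least $4s$, the term vanishes by \eqref{eq vanish} and \eqref{eq factor}. Otherwise the remaining $j_i$ add up to more than $3s$. Since $pj_i-D\geq pj_i/2$ whenever $j_i\geq1$, the term is then divisible by $p^{sp}$, and hence by $p^\kappa$. This contradicts \eqref{eq key}, and Theorem \ref{main1} follows. \qed

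\section{Proof of Theorem \ref{main2}}\label{sec proof2}

Let $F\colon V\to\R^2$ be a fold map as in the definition of $\ag(\Sigma)$. Let $l$ be the number of distinct absolute indices of its loops. Every other singular component ends at an extremum of a boundary function, and so has absolute index $n$.

Prolong both collars to infinity, extending $F$ by the same formula. Let $\ell$ be a linear form on $\R^2$ with $\ell(1,0)>0$. Then $\ell\circ F$ is proper and has no critical points on the collars. Since $F$ immerses its singular locus, Sard's theorem lets us choose $\ell$ so that $\ell\circ F$ restricts to a Morse function on that locus. By the normal form, the critical points of $\ell\circ F$ are those of this restriction, and they are nondegenerate. On a component of absolute index $i$, their indices lie in
\[
\{i,\ i+1,\ n-i,\ n-i+1\}.
\]

Cap off $S^n$ with a disc. We obtain an oriented manifold $W$ with $\partial W=\Sigma$, whose handles have indices $0,1,n,n+1$ and at most $4l$ other indices. Discarding closed components, we may assume that $H_{n+1}(W;\F_p)=0$. Thus $\mu_p(W)\leq4l+2$. Both bounds now follow from Theorem \ref{main1}, since $F$ has at least $l$ loops. \qed

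\begin{remark}
The constants have not been optimized. We do not know the true rate of growth of $\ag$, either for a fixed prime or over all homotopy spheres.
\end{remark}

\section{Applications}\label{sec appl}

To compare exotic spheres of the same dimension, we need examples on which $\ag$ is small.

\begin{proposition}\label{prop one}
In every dimension $n\equiv2\bmod8$ with $n\geq10$ there is an exotic sphere $\Sigma$ with $\ag(\Sigma)=1$.
\end{proposition}

\begin{proof}
By Adams \cite{ada}, the stable $(n-1)$-stem (not localized here) contains an element $\mu$ with $\eta\mu\neq0$. Represent $\mu$ by the twisted sphere of a compactly supported diffeomorphism $g$ of $\R^{n-2}$. Let $a\colon\R\to SO(n-2)$ be a compactly supported loop that generates the fundamental group. The maps
\[
(x,y)\mapsto(x,g(y)),\qquad(x,y)\mapsto(x,a(x)y)
\]
extend to orientation preserving diffeomorphisms of $M=S^1\times S^{n-2}$, and their commutator $c$ is supported in a disc. The twisted $n$-sphere of $c$ is a value of the Milnor--Munkres--Novikov pairing, and it represents $\eta\mu$ \cite{bre,lev}. It is exotic because $\pi_nSO=0$.

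Attach two interlaced bands to the top edge of the rectangle $[0,1]\times[-1,1]$, so as to obtain an oriented surface $Y$ of genus one with connected boundary. Extend the inclusion of the rectangle to an immersion $Y\to\R^2$. Over the complement of a collar of $\partial Y$, take the $M$-bundle with the two monodromies above. Its boundary monodromy is $c$.

Surgery on a copy of $S^{n-2}$ that misses the support of $c$ turns $M$ into $S^{n-1}$. The trace of the surgery carries a Morse function with one critical point, and an extension of $c$ that preserves this function. Its mapping torus extends our projection over the collar, with a single loop of folds. Over $\partial Y$ we now have the $S^{n-1}$-bundle with monodromy $c$. Trivialize it outside one point of the right edge, and cap it off along the top and bottom arcs by two arcs of definite folds.

The result is an oriented cobordism from $S^n$ to the twisted sphere of $c^{\pm1}$. Its map to $\R^2$ is a fold map of the required form with one loop. Finally, $\ag\neq0$ on exotic spheres \cite{sae1,ban2}.
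\end{proof}

\begin{corollary}
In every sufficiently large dimension $n\equiv82\bmod96$ there are two exotic spheres with different aggregate invariants.
\end{corollary}

\begin{proof}
These are dimensions of spheres $\Sigma_{7,t}$, and they are congruent to $2$ modulo $8$. Compare Theorem \ref{main2}(a) with Proposition \ref{prop one}.
\end{proof}

Our last application does not mention fold maps.

\begin{corollary}[Inertia groups]
Let $\Sigma$ be a homotopy $n$-sphere of filtration two at $p$. Let $M$ be a closed connected oriented $n$-manifold with an orientation preserving diffeomorphism $M\#\Sigma\cong M$. Then $\mu_p(M)>\frac1{10}\log_pn-2$. If $\Sigma=\Sigma_{p,t}$ with $t<p/2$, then $\mu_p(M)>\frac t{20}-1$.
\end{corollary}

\begin{proof}
Take the standard cobordism from $M\sqcup\Sigma$ to $M\#\Sigma$, and glue its ends $M\#\Sigma$ and $M$ together. This gives an orientable manifold $W$ with boundary $\Sigma$, and $W/\partial W$ is homeomorphic to a mapping torus of $M$. The Wang sequence yields $\mu_p(W)\leq2\mu_p(M)$. Now apply Theorem \ref{main1}.
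\end{proof}

\end{document}
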